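\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}

\title[Lifting projective representations]{Lifting projective representations on the Jiang--Su algebra with matrix determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

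\begin{document}

\begin{abstract}
We give an elementary proof of Gir\'on Pacheco's theorem that projective representations on the Jiang--Su algebra lift to genuine representations. The proof rests on an explicit character of the unitary group of a prime dimension drop algebra. It uses no K-theory or cohomology, and it applies to all topological groups. We also give a short determination of the lifting obstructions of finite groups on UHF-algebras of infinite type and on Cuntz algebras, correcting the earlier criterion in the latter case.
\end{abstract}

\maketitle

\section*{Introduction}

One of the oldest tools for studying projective representations is the determinant. If unitary $d\times d$ matrices satisfy $u_gu_h=\omega(g,h)u_{gh}$, then taking determinants shows that $\omega^d$ is a coboundary. This goes back to Schur \cite{Schur}. For locally compact groups, the problem of lifting a projective representation to a genuine one is governed by Borel cohomology, following Mackey \cite{Mackey} and Moore \cite{Moore}.

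Gir\'on Pacheco \cite{GP} asked which lifting obstructions occur when the matrices are replaced by unitaries in a given operator algebra. His main theorem is that no non-trivial obstruction occurs in the Jiang--Su algebra $\cZ$ of \cite{JS}. The purpose of this article is to prove that theorem directly from the construction of $\cZ$. No assumption on the group is needed.

\begin{theorem*}[{cf.\ Theorem \ref{thm:JS}}]
Let $G$ be a topological group. Every continuous homomorphism $G\to P\cU(\cZ)$ lifts to a continuous homomorphism $G\to\cU(\cZ)$.
\end{theorem*}

The proof in \cite[Theorem 2.3]{GP} is for second countable locally compact groups. It refines the lifting obstruction using the de la Harpe--Skandalis determinant \cite{dlHS}. It relies on a Polish topology on the kernel of this determinant from \cite{GIP}, on Borel sections and on automatic continuity. One can shorten it by observing that on $\cZ$ the determinant is a continuous character $\cU(\cZ)\to\bT$ fixing the scalars, and dividing by this character. The substance of the proof then lies in three quoted facts: that the determinant is well defined modulo the traces of $K_0$-classes (which uses Bott periodicity), that these traces are integers for $\cZ$, and that $\cU(\cZ)$ is connected.

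Our argument needs none of these facts, nor the trace of $\cZ$. Recall that $\cZ$ is a limit of algebras of paths running from $M_p\otimes 1$ to $1\otimes M_q$, with $p$ and $q$ coprime. The determinants at the two ends of a unitary path send a scalar $z$ to $z^p$ and $z^q$, so B\'ezout's identity combines them into a character that fixes the scalars. After a correction by a winding number, this character is $1$-Lipschitz whatever the values of $p$ and $q$. Compactness of $\bT$ then produces a character of $\cU(\cZ)$. Nothing has to be checked about the connecting maps.

The character obtained is a known object, namely the de la Harpe--Skandalis determinant (Remark \ref{rmk:dlHS}). We refer to Thomsen \cite{Thomsen} for characters of unitary groups in general, and to Ng \cite{Ng} for the structure of $\cU(\cZ)$. Endpoint determinants and winding numbers are also familiar tools for building blocks of this kind, see for example \cite{Mygind}. What we contribute is the direct route to the lifting theorem through formula \eqref{eqn:chi} and the dimension-free estimate \eqref{eqn:lip}.

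Matrix determinants, together with the known $K_0$-groups, also settle the second problem highlighted in \cite{GP}. This part is independent of the first.

\begin{theorem*}[{cf.\ Theorem \ref{thm:finite}}]
Let $G$ be a finite group and let $[\omega]\in H^2(G,\bT)$ have order $r$. Then $[\omega]$ is the lifting obstruction of a projective representation on
\begin{itemize}
\item $M_{n^\infty}$, for $n\geq2$, if and only if $r$ divides a power of $n$;
\item $\cO_{n+1}$, for $1\leq n<\infty$, if and only if $\gcd(r,n)=1$;
\item $\cO_\infty$ if and only if $r=1$.
\end{itemize}
\end{theorem*}

The first and third statements are \cite[Theorem 2.7 and Corollary 2.13]{GP}. For $\cO_{n+1}$, the criterion given in \cite[Theorem 2.12]{GP} is $[\omega]\in nH^2(G,\bT)$. That condition is necessary, but we show in Remark \ref{rmk:counter} that it is not sufficient.

\section{Preliminaries}

For a unital C$^*$-algebra $A$, the unitary group $\cU(A)$ carries the norm topology, and $P\cU(A)$ is the quotient topological group of $\cU(A)$ by its centre. If $A$ is simple, this centre is $\bT1$, because the unitaries span $A$ and the centre of $A$ consists of the scalars. We write $\tr$ for the normalised trace of a matrix.

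\subsection{Projective unitary representations}
A \emph{projective representation} of a topological group $G$ on $A$ is a continuous homomorphism $G\to P\cU(A)$. It \emph{lifts} if it is the composition of a continuous homomorphism $G\to\cU(A)$ with the quotient map.

Let $G$ be finite and $\omega\in Z^2(G,\bT)$. An \emph{$\omega$-representation} on $A$ is a family of unitaries $u_g\in A$ with $u_gu_h=\omega(g,h)u_{gh}$ for all $g,h\in G$. Rescaling the $u_g$ shows that its existence depends only on the class $[\omega]$. For simple $A$, one exists precisely when $[\omega]$ is the \emph{lifting obstruction} of a projective representation on $A$.

\subsection{The Jiang--Su algebra}\label{subsec:Z}
For coprime positive integers $p$ and $q$, the \emph{prime dimension drop algebra} is
\[
Z_{p,q}=\{x\in C([0,1],M_p\otimes M_q): x(0)\in M_p\otimes 1,\ x(1)\in 1\otimes M_q\}.
\]
The algebra $\cZ$ is constructed in \cite[Proposition 2.5 and Theorem 2.9]{JS} as a simple inductive limit of prime dimension drop algebras with unital injective connecting maps. Thus
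\[
\cZ=\overline{\textstyle\bigcup_n A_n},\qquad 1_\cZ\in A_1\subseteq A_2\subseteq\cdots,\qquad A_n\cong Z_{p_n,q_n}.
\]
This is all that we use about $\cZ$. Simplicity serves only to identify $P\cU(\cZ)$ with $\cU(\cZ)/\bT$.

\section{Projective representations on the Jiang--Su algebra}

We begin with a single building block.

\begin{lemma}\label{lem:block}
Let $p$ and $q$ be coprime. There is a homomorphism $\chi:\cU(Z_{p,q})\to\bT$ such that
\begin{equation}\label{eqn:lip}
\chi(z1)=z\qquad\text{and}\qquad|\chi(u)-\chi(v)|\leq\|u-v\|
\end{equation}
for all $z\in\bT$ and $u,v\in\cU(Z_{p,q})$.
\end{lemma}

\begin{proof}
Fix integers $k,l$ with $kp+lq=1$. Given $u\in\cU(Z_{p,q})$, write $u(0)=u_0\otimes1$ and $u(1)=1\otimes u_1$, and choose a continuous $\theta:[0,1]\to\bR$ with $\det u(t)=e^{i\theta(t)}$. The number $w(u)=\theta(1)-\theta(0)$ does not depend on this choice, and $w(uv)=w(u)+w(v)$. Hence each factor in
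\begin{equation}\label{eqn:chi}
\chi(u)=(\det u_0)^k\,(\det u_1)^l\,e^{-ilw(u)/p}
\end{equation}
is a homomorphism $\cU(Z_{p,q})\to\bT$, and so is $\chi$.

Suppose that $u=e^{ih}$ with $h\in Z_{p,q}$ self-adjoint, and put $f(t)=\tr h(t)$. Then $\det u_0=e^{ipf(0)}$ and $\det u_1=e^{iqf(1)}$, and we may take $\theta=pqf$. Therefore
\begin{equation}\label{eqn:exp}
\chi(e^{ih})=e^{ikpf(0)}\,e^{ilqf(1)}\,e^{-ilq(f(1)-f(0))}=e^{i\tr h(0)}.
\end{equation}
Taking $h$ scalar gives $\chi(z1)=z$.

As $\chi$ is a homomorphism, it suffices to prove the inequality for $v=1$. It is trivial if $\|u-1\|=2$. Otherwise $-1$ is not in the spectrum of $u$, so $u=e^{ih}$ for a self-adjoint $h\in Z_{p,q}$ with $\|h\|<\pi$. Since $|\tr h(0)|\leq\|h\|$, equation \eqref{eqn:exp} gives
\[
|\chi(u)-1|\leq|e^{i\|h\|}-1|=\|u-1\|.\qedhere
\]
\end{proof}

The estimate does not involve $p$ or $q$, so we can pass to the limit.

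\begin{theorem}\label{thm:JS}
The quotient map $\cU(\cZ)\to P\cU(\cZ)$ has a continuous homomorphic section. Consequently, every projective representation of a topological group on $\cZ$ lifts.
\end{theorem}

\begin{proof}
Let $A_n$ be as in Section \ref{subsec:Z}, let $\chi_n:\cU(A_n)\to\bT$ be given by Lemma \ref{lem:block}, and fix a free ultrafilter $\cF$ on $\bN$. Every $u\in\cU(\cZ)$ is the limit of a sequence $u_n\in\cU(A_n)$: choose $x_n\in A_n$ converging to $u$, and put $u_n=x_n|x_n|^{-1}$ for $n$ large enough that $x_n$ is invertible. Since $\bT$ is compact, we may set
\[
\chi(u)=\lim_{n\to\cF}\chi_n(u_n).
\]
If $v_n\in\cU(A_n)$ converges to $v$, then
\[
|\chi_n(u_n)-\chi_n(v_n)|\leq\|u_n-v_n\|\longrightarrow\|u-v\|.
\]
So $\chi(u)$ is independent of the chosen sequence, and $\chi$ is continuous. The sequence $u_nv_n$ shows that $\chi(uv)=\chi(u)\chi(v)$, and constant sequences show that $\chi(z1)=z$ for $z\in\bT$.

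It follows that $u\mapsto\overline{\chi(u)}\,u$ is a continuous homomorphism $\cU(\cZ)\to\cU(\cZ)$ that is trivial on $\bT1$. It therefore descends to a continuous homomorphism
\[
s:P\cU(\cZ)\to\cU(\cZ),\qquad s(\bT u)=\overline{\chi(u)}\,u,
\]
which is a section of the quotient map. A projective representation $\rho:G\to P\cU(\cZ)$ lifts to $s\circ\rho$.
\end{proof}

\begin{remark}\label{rmk:dlHS}
The limit along $\cF$ of the tracial states $x\mapsto\tr x(0)$ on $A_n$ defines a tracial state on $\cZ$, which must be its unique trace $\tau$. By \eqref{eqn:exp} and continuity, $\chi(e^{ih})=e^{i\tau(h)}$ for every self-adjoint $h\in\cZ$. As $\cU(\cZ)$ is connected, it is generated by exponentials. So $\chi$ does not depend on any of our choices, and it agrees with the determinant of \cite{dlHS} under $\bR/\bZ\cong\bT$. This identification plays no role in the proof above.
\end{remark}

\section{Finite groups on UHF-algebras and Cuntz algebras}

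In this section $G$ is finite and $[\omega]\in H^2(G,\bT)$ has order $r$. The first part of the next proposition is Schur's determinant argument. The second is a simplified form of the construction in \cite[Lemma 2.5]{GP}, which gives dimension $r^{2|G|-1}$.

\begin{proposition}\label{prop:finite}
Let $A$ be a unital C$^*$-algebra.
\begin{enumerate}
\item If $A$ admits an $\omega$-representation, then $[1_A]\in rK_0(A)$.
\item If $M_d$ embeds unitally in $A$ for $d=r^{|G|-1}$, then $A$ admits an $\omega$-representation.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The span of an $\omega$-representation is a finite-dimensional C$^*$-subalgebra $\bigoplus_jM_{d_j}$ containing $1_A$. Taking determinants in the $j$-th summand shows that $\omega^{d_j}$ is a coboundary, so $r$ divides $d_j$. If $e_j$ is a minimal projection of this summand, then $[1_A]=\sum_jd_j[e_j]\in rK_0(A)$.

(2) Write $\omega^r=\partial c$ and choose $b:G\to\bT$ with $b^r=c$. After dividing $\omega$ by $\partial b$, we may assume that it takes values in the group $\mu$ of $r$-th roots of unity. Let $X$ be the set of functions $G\to\mu$, on which $\mu$ acts freely by multiplication. Define permutations $\lambda_g$ of $X$ by $(\lambda_gx)(gk)=\omega(g,k)x(k)$. They commute with the action of $\mu$, and the cocycle identity gives $\lambda_g\lambda_hx=\omega(g,h)\lambda_{gh}x$.

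Let $P_g$ and $T_\zeta$ be the permutation unitaries on $\ell^2(X)$ given by $P_g\delta_x=\delta_{\lambda_gx}$ and $T_\zeta\delta_x=\delta_{\zeta x}$ for $\zeta\in\mu$. Then $P_gP_h=T_{\omega(g,h)}P_{gh}$, so the $P_g$ restrict to an $\omega$-representation on the invariant subspace
\[
\{\xi\in\ell^2(X):T_\zeta\xi=\zeta\xi\text{ for all }\zeta\in\mu\}.
\]
Each $\mu$-orbit in $X$ contributes one dimension, so this subspace has dimension $|X|/r=d$. Now compose with the embedding of $M_d$ in $A$.
\end{proof}

We use the standard values of the pair $(K_0(A),[1_A])$. It is $(\bZ[1/n],1)$ for $M_{n^\infty}$ (see \cite[Section 7.4]{RLL}), and it is $(\bZ/n\bZ,1)$ for $\cO_{n+1}$ and $(\bZ,1)$ for $\cO_\infty$ (see \cite{Cuntz}).

\begin{theorem}\label{thm:finite}
There is an $\omega$-representation on $M_{n^\infty}$, for $n\geq2$, if and only if $r$ divides a power of $n$. There is one on $\cO_{n+1}$, for $1\leq n<\infty$, if and only if $\gcd(r,n)=1$. There is one on $\cO_\infty$ if and only if $r=1$.
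\end{theorem}

\begin{proof}
In each case the stated condition is equivalent to $[1_A]\in rK_0(A)$, so it is necessary by Proposition \ref{prop:finite}(1). For sufficiency we embed $M_d$ unitally, where $d=r^{|G|-1}$. For $\cO_\infty$ we have $d=1$. For $M_{n^\infty}$ the embedding exists because $d$ divides a power of $n$.

For $\cO_{n+1}$, choose $m\geq1$ with $dm\equiv1\pmod n$, and let $s_1,\dots,s_{n+1}$ be the generating isometries. In a family of isometries whose range projections sum to $1$, we may replace a member $t$ by $ts_1,\dots,ts_{n+1}$ to get such a family with $n$ more members. Starting from $\{1\}$, we reach a family $t_{i,a}$ indexed by $1\leq i\leq d$ and $1\leq a\leq m$. The elements $e_{ij}=\sum_at_{i,a}t_{j,a}^*$ are then matrix units for a unital copy of $M_d$.
\end{proof}

\begin{remark}\label{rmk:counter}
If $\gcd(r,n)=1$ then $[\omega]\in nH^2(G,\bT)$, but the converse fails. Take $G=(\bZ/4\bZ)^2$, $\eta(g,h)=i^{g_2h_1}$ and $\omega=\eta^2$, so that $[\omega]\in2H^2(G,\bT)$. We have $\omega^2=1$. Moreover, $\omega$ is not a coboundary, since it is not symmetric and $G$ is abelian. Hence $r=2$, and there is no $\omega$-representation on $\cO_3$. This contradicts the existence statement in \cite[Theorem 2.12]{GP}. The step that fails there is the deduction of $\gcd(r,n)=1$ from the fact that $r$ divides $|G|/\gcd(|G|,n)$. The restrictions on lifting obstructions proved in that theorem are unaffected.
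\end{remark}

\end{document}
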